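\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}

\begin{document}

\title[Keller--Segel steady states in a disc]{Symmetry and sharp uniqueness for steady states of the Keller--Segel system in a disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness results for the stationary Keller--Segel system in a disc, with no symmetry assumption on the solutions. Let $\mu_1$ be the first nonzero Neumann eigenvalue of the unit disc. We show that $\pi\mu_1$ is the largest mass up to which the constant is the only steady state in discs of every radius. For each radius we give an explicit uniqueness range, asymptotically sharp for small and for large discs, and for small discs we determine the exact threshold. The proofs combine a singular Sphere Covering Inequality with positivity properties of the Fourier coefficients of solutions.
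\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Liouville-type problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\Delta v+\beta v=\lambda\left(\dfrac{e^v}{\int_Be^v}-\dfrac1\pi\right)&\mbox{in }B,\\[3mm]
\p_\nu v=0\ \mbox{ on }\p B,\qquad \int_Bv=0,
\end{array}\right.
\end{equation}
where $B\subset\R^2$ is the unit disc, $\beta\ge0$ and $\lambda>0$. We ask for which masses $\lambda$ the trivial solution $v\equiv0$ is the only one.

\subsection{The Keller--Segel system}
The minimal model of chemotaxis \cite{KS} reads
\begin{equation}\label{KS}
n_t=\Delta n-\nabla\cdot(n\nabla c),\qquad c_t=\Delta c-c+n,
\end{equation}
with Neumann boundary conditions. In a disc of radius $\varrho$, its steady states of mass $\int n=\lambda$ correspond to the solutions of \eqref{eq} with $\beta=\varrho^2$, through $v(z)=c(\varrho z)-\lambda/(\pi\varrho^2)$. The case $\beta=0$ gives the steady states of the J\"ager--Luckhaus model \cite{JL}.

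Let $\mu_1=3.3899\ldots$ be the first nonzero Neumann eigenvalue of $B$, so that $\sqrt{\mu_1}$ is the first positive zero of $J_1'$. The trivial solution loses stability at $\lambda=\pi(\mu_1+\beta)$. Nontrivial solutions are known to exist when $\lambda\notin4\pi\mathbb N$ lies strictly between $4\pi$ and $\pi(\mu_1+\beta)$, see \cite{SS,WW}.

Less is known about uniqueness. Senba and Suzuki \cite{SS} proved it for small $\lambda$. For $\beta=0$, Horstmann and Lucia \cite{HL} proved it for $\lambda\le32/\pi=10.18\ldots$ by an isoperimetric argument, see also \cite{Lu}. Larger masses, up to $8\pi$, are treated in \cite{HL,WWY} for solutions which are assumed to be invariant under a group of rotations. Without such an assumption we know of no result beyond $32/\pi$. In particular it has remained open whether uniqueness persists up to the bifurcation value, which for $\beta=0$ is $\pi\mu_1=10.64\ldots$

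Denote by $I_k$ the modified Bessel functions, and set
\[
\Lambda(0)=\pi\mu_1,\qquad \Lambda(\beta)=4\pi(\mu_1+\beta)\,\frac{I_2(\sqrt\beta)}{\beta\,I_1'(\sqrt\beta)}\quad\mbox{for }\beta>0 .
\]

\begin{thm}\label{thm1}
Let $\beta\ge0$ and $0<\lambda\le\Lambda(\beta)$. Then $v\equiv0$ is the only solution of \eqref{eq}.
\end{thm}

\begin{rem}
With $\kappa=\sqrt\beta>0$, the recurrence relations give $\beta I_1'(\kappa)/I_2(\kappa)=4+\beta+\kappa I_3(\kappa)/I_2(\kappa)$ and $0<\kappa I_3(\kappa)/I_2(\kappa)<\min\{\beta/6,\kappa\}$. Since $\mu_1<24/7$, we get
\begin{equation}\label{Lam}
\pi\mu_1<4\pi\,\frac{\mu_1+\beta}{4+\beta+\min\{\beta/6,\sqrt\beta\}}<\Lambda(\beta)<4\pi\qquad(\beta>0).
\end{equation}
Thus $\Lambda(\beta)\to\pi\mu_1$ as $\beta\to0$ and $\Lambda(\beta)\to4\pi$ as $\beta\to\infty$. By the existence results recalled above, neither limit can be improved.
\end{rem}

\begin{cor}\label{cor}
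Let $0<\lambda<4\pi$. The following are equivalent:
\begin{itemize}
\item[(i)] in every disc, every solution of \eqref{KS} with smooth nonnegative initial data of mass $\lambda$ converges to the constant state as $t\to\infty$;
\item[(ii)] $\lambda\le\pi\mu_1$.
\end{itemize}
\end{cor}

\subsection{The exact threshold}
For $\beta=0$ we decide solvability in a range which extends past the critical mass $4\pi$, where uniqueness is restored.

\begin{thm}\label{thm2}
Let $\beta=0$ and $0<\lambda\le16\pi/3$. Then \eqref{eq} has a nontrivial solution if and only if $\pi\mu_1<\lambda<4\pi$.
\end{thm}

The bifurcation value is also the exact threshold in small discs.

\begin{thm}\label{thm3}
There is $\beta_0>0$ such that, for $0<\beta\le\beta_0$ and $0<\lambda<4\pi$, problem \eqref{eq} has a nontrivial solution if and only if $\lambda>\pi(\mu_1+\beta)$.
\end{thm}

\begin{rem}
We do not claim that $16\pi/3$ is optimal, and our $\beta_0$ is not explicit. We also leave open whether the nontrivial solution is unique up to rotations.
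\end{rem}

\subsection{Symmetry}
These results rest on the following property of all solutions, stable or not.

\begin{thm}\label{thm4}
Assume that $\beta\ge0$ and $\lambda\le4\pi$, or that $\beta=0$ and $\lambda\le16\pi/3$. After a rotation, every nontrivial solution of \eqref{eq} satisfies, in polar coordinates,
\begin{equation}\label{sym}
v(r,\theta)=v(r,-\theta),\qquad v_\theta(r,\theta)<0\quad\mbox{for }0<r\le1,\ 0<\theta<\pi .
\end{equation}
\end{thm}

To prove it we compare a solution with its reflections by means of the Sphere Covering Inequality of Gui and Moradifam \cite{GM}. Doubling the disc removes the Neumann condition but creates positive curvature along the seam, so we need the singular form of the inequality, due to Bartolucci, Gui, Jevnikar and Moradifam \cite{BGJM}. We then show that \eqref{sym} forces all nonconstant Fourier modes of $v$ to have nonnegative coefficients, increasing in $r$. Cones of such functions are familiar from Ginibre's correlation inequalities \cite{Gi}. This information yields a sharp lower bound for $\lambda$ when inserted into an identity of Kazdan--Warner type \cite{KW}.

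Section \ref{s2} collects the isoperimetric tools, and Section \ref{s3} contains the proof of Theorem \ref{thm4}. The Fourier coefficients are studied in Section \ref{s4}. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} are proved in Section \ref{s5}, and Theorem \ref{thm3} in Section \ref{s6}.

\medskip
\begin{center}\textbf{Notation}\end{center}

We write $x+iy=re^{i\theta}$, $B^+=B\cap\{y>0\}$ and $g^\pm=\max\{\pm g,0\}$. Solutions of \eqref{eq} are classical, hence smooth on $\overline B$ and analytic in $B$. To a solution $v$ we associate
\[
\mu=\frac\lambda\pi,\qquad u=v+\log\lambda-\log\int_Be^v,\qquad E=e^u,\qquad f=\mu+\beta v,
\]
so that
\begin{equation}\label{equ}
\Delta u+e^u=f\ \mbox{ in }B,\qquad \p_\nu u=0\ \mbox{ on }\p B,\qquad \int_Be^u=\lambda .
\end{equation}
Since $-\Delta f+\beta f=\beta E$ and $\p_\nu f=0$, the maximum principle gives $f>0$ on $\overline B$ for $\beta>0$. For $\beta=0$ we have $f=\mu$.

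\section{A singular Sphere Covering Inequality}\label{s2}

We use two classical results. The first is the Alexandrov--Bol inequality, see \cite{Ba} and \cite[\S2.2]{BZ}.

\begin{pro}\label{AB}
Let $D\subset\R^2$ be the interior of a $C^2$ Jordan curve, let $U$ be smooth near $\overline D$, and let $m=\int_De^U$. Then
\[
\Big(\int_{\p D}e^{U/2}\Big)^2\ge\frac m2\Big(8\pi-2\int_D(-\Delta U-e^U)^+-m\Big).
\]
\end{pro}

The second is its spectral consequence, see \cite{Ba,Su}.

\begin{pro}\label{Ban}
Let $D$ be a bounded simply connected domain with piecewise analytic boundary. Let $U\in C^2(\overline D)$ satisfy $\Delta U+e^U\ge0$ and $\int_De^U<4\pi$. Then $\int_D|\nabla\phi|^2>\int_De^U\phi^2$ for all $\phi\in H_0^1(D)\setminus\{0\}$.
\end{pro}

The \emph{hull} $\widehat\omega$ of a domain $\omega\subset\R^2$ is the union of the interiors of all Jordan curves lying in $\omega$. It is an open set containing $\omega$. The next statement is a variant of the main inequality of \cite{BGJM}. We include a proof, by the method of Gui, Hang and Moradifam \cite{GHM}.

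\begin{pro}\label{SCI}
Let $S\subset\R^2$ be a simply connected domain. Let $U\in C(S)$ satisfy $-\Delta U\le e^U+\sigma$ in distributions, where $\sigma\ge0$ is a finite measure. Let $\omega\subset S$ be a domain and let $W\in C^2(\omega)$ be positive. Assume that $\{W\ge t\}$ is compact for every $t>0$, that $\nabla W\ne0$ a.e., and that
\[
-\Delta W\le e^{U+W}-e^U\quad\mbox{in }\omega .
\]
Then
\[
\int_{\widehat\omega}e^U+\int_\omega e^{U+W}\ge8\pi-2\sigma(\widehat\omega).
\]
\end{pro}

\begin{proof}
Put $a=8\pi-2\sigma(\widehat\omega)$. We may assume $\int_{\widehat\omega}e^U<a$. Let $\mathcal I$ be the $a$-periodic function equal to $\sqrt{m(a-m)/2}$ for $m\in[0,a]$. It is a concave increasing function of $\operatorname{dist}(m,a\Z)$ and vanishes at $0$. Hence it is even and subadditive.

If $D$ is the interior of a $C^2$ Jordan curve in $\omega$, then $\overline D\subset\widehat\omega$. Applying Proposition \ref{AB} to mollifications of $U$ and passing to the limit, we get $\int_{\p D}e^{U/2}\ge\mathcal I(\int_De^U)$. For $t\geq0$ let
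\[
m(t)=\int_{\{W>t\}}e^U,\qquad M(t)=\int_{\{W>t\}}e^{U+W}.
\]
For a regular value $t>0$, the set $\{W>t\}$ is bounded by finitely many such curves $\p D_j$, and $m(t)=\sum_j\pm\int_{D_j}e^U$. Therefore $\int_{\{W=t\}}e^{U/2}\ge\mathcal I(m(t))$.

By the coarea formula, $m$ and $M$ are locally absolutely continuous on $(0,\infty)$, with $-m'=\int_{\{W=t\}}e^U/|\nabla W|$ and $M'=e^tm'$. The divergence theorem gives $\int_{\{W=t\}}|\nabla W|\le M-m$. By Sard's theorem and the Cauchy--Schwarz inequality, $-2(M-m)m'\ge m(a-m)$ a.e. Consequently $F=M^2-e^tm^2-a(M-e^tm)$ satisfies
\[
F'=e^t\big[2(M-m)m'+m(a-m)\big]\le0 .
\]
As $F=0$ for large $t$, we find $F(0)=(M-m)(M+m-a)|_{t=0}\ge0$. Since $M(0)>m(0)$, the claim follows.
\end{proof}

\section{Symmetry of solutions}\label{s3}

In this section the assumptions of Theorem \ref{thm4} are in force. Let $S=\R\times(0,\pi)$, with coordinates $(s,\theta)$. For a solution $u$ of \eqref{equ} set $u^*(x,y)=u(x,-y)$ and
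\begin{equation}\label{W}
W(s,\theta)=(u-u^*)(e^{-|s|+i\theta}).
\end{equation}
Thanks to the Neumann condition, $W\in C^2(\R^2)$. It is even in $s$, vanishes on $\p S$, and tends to $0$ uniformly as $|s|\to\infty$. Moreover
\begin{equation}\label{eqW}
-\Delta W=e^{-2|s|}\big(e^u-e^{u^*}-\beta W\big).
\end{equation}
By a nodal domain we mean a component of $S\cap\{W\ne0\}$.

\begin{lem}\label{hull}
The function $W$ cannot have two nodal domains with disjoint hulls.
\end{lem}

\begin{proof}
Choose $\tau\in(0,1)$ such that
\begin{equation}\label{tau}
8\tau\le\min f,\qquad \lambda<4\pi(1+\tau)(2/e)^\tau .
\end{equation}
If $\lambda\le4\pi$, any small $\tau$ will do. If $\beta=0$ and $\lambda\le16\pi/3$, take $\tau=\lambda/(8\pi)\le2/3$. Then $\frac{1+\tau}{2\tau}(2/e)^\tau\ge\frac54(2/e)^{2/3}>1$, because $e^2<125/16$.

Let $H(r)=2\tau(1-r^2+\log r)$ for $r\ge1/\sqrt2$, extended by a constant for smaller $r$. Then $H\in C^{1,1}(\overline B)$ and
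\[
1\le e^H\le(e/2)^\tau,\qquad \Delta H\ge-8\tau\ge-f,\qquad H'(1)=-2\tau .
\]
Define $U(s,\theta)=(u+H)(e^{-|s|+i\theta})-2|s|$, and define $U^*$ in the same way from $u^*$. Off the line $s=0$ we have $-\Delta U\le e^{u-2|s|}\le e^U$. Across this line $U_s$ jumps by $-4(1-\tau)$. Hence $-\Delta U\le e^U+\sigma$ in $S$, where $\sigma$ is $4(1-\tau)$ times the length measure on $S\cap\{s=0\}$. The same holds for $U^*$.

We have $W=U-U^*$. By \eqref{eqW} and $H\ge0$, on each nodal domain $-\Delta|W|\le|e^U-e^{U^*}|$. Also $\nabla W\neq0$ a.e.\ there, by analyticity. So Proposition \ref{SCI} applies to each nodal domain, with the function $|W|$ and with $U^*$ or $U$ according to the sign of $W$. Two nodal domains with disjoint hulls would give
\[
2\lambda(e/2)^\tau\ge\int_S\big(e^U+e^{U^*}\big)\ge16\pi-2\sigma(S)=8\pi(1+\tau),
\]
contrary to \eqref{tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
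Let $u$ be a nonconstant solution of \eqref{equ}. It is not radial. Otherwise $u_y$ would be a nonzero element of $H_0^1(B^+)$ with $-\Delta u_y=(e^u-\beta)u_y$, while $\int_{B^+}e^u=\lambda/2<4\pi$, against Proposition \ref{Ban}.

\smallskip
\emph{Step 1: $u$ is symmetric about the diameter through any critical point of $u|_{\p B}$.} After a rotation the point is $(1,0)$, and then $W(0,0)=0$ and $\nabla W(0,0)=0$. Suppose $W\not\equiv0$. Since $|\Delta W|\le C|W|$, the Hartman--Wintner theorem \cite{HW} shows that $W$ is asymptotic at the origin to a nonzero homogeneous harmonic polynomial of degree at least two. Such a polynomial takes both signs in $\{\theta>0\}$. Hence there are distinct nodal domains $\omega_1,\omega_2$ whose closures contain the point $(0,0)\in\p S$.

Suppose that the interiors $D_1,D_2$ of two Jordan curves, lying in $\omega_1$ and $\omega_2$ respectively, intersect. The curves are disjoint, so one lies inside the other, say $\p D_2\subset D_1$. Then $\omega_2\subset D_1\Subset S$ by connectedness, which is false. So the hulls are disjoint, contradicting Lemma \ref{hull}.

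\smallskip
\emph{Step 2: monotonicity on the boundary.} Rotate so that $u|_{\p B}$ is maximal at $\theta=0$. By Step 1, $u$ is even in $\theta$. If $u|_{\p B}$ had a critical point with $0<\theta<\pi$, then $u$ would be invariant under a nontrivial rotation. As $u$ is not radial, the rotations preserving it would be the multiples of $2\pi/m$ for some $m\ge2$.

Form $W$ from the rotated solution $u(r,\theta+\frac\pi{2m})$. It is the doubling of
\[
u\big(r,\theta+\tfrac\pi{2m}\big)-u\big(r,\theta-\tfrac\pi{2m}\big).
\]
This function is not identically zero, and it vanishes for $\theta=\pi/m$. By analyticity, $W$ has a nodal domain in each of the strips $\{0<\theta<\pi/m\}$ and $\{\pi/m<\theta<\pi\}$. This contradicts Lemma \ref{hull}. Hence $u_\theta(1,\theta)<0$ for $0<\theta<\pi$.

\smallskip
\emph{Step 3: monotonicity inside.} Fix $\alpha\in(0,\pi)$ and form $W$ from $u(r,\theta+\alpha)$. By Step 2, $u(1,\cdot)$ is a strictly increasing function of $\cos\theta$. Therefore
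\[
W(0,\theta)=u(1,\alpha+\theta)-u(1,\alpha-\theta)<0\qquad(0<\theta<\pi).
\]
A positive nodal domain and its mirror image would thus lie on opposite sides of $\{s=0\}$, which Lemma \ref{hull} forbids. So $W\le0$ in $S$, and letting $\theta\to0$ gives $u_\theta(r,\alpha)\le0$. Since $\Delta u_\theta+(e^u-\beta)u_\theta=0$, the strong maximum principle completes the proof.
\end{proof}

\section{The Fourier coefficients}\label{s4}

Throughout this section $\lambda<4\pi$, and $v$ is a solution satisfying \eqref{sym}. For a real function $g$ which is even in $\theta$ we write $g=\sum_{k\in\Z}g_k(r)e^{ik\theta}$, where $g_k=g_{-k}$ is real. With $\Delta_k=\p_r^2+r^{-1}\p_r-k^2r^{-2}$ we have
\begin{equation}\label{modes}
(-\Delta_k+\beta)u_k=E_k,\qquad u_k'(1)=0\qquad(k\ne0).
\end{equation}

\begin{lem}\label{pos}
For $k\ge1$ we have $u_k\ge0$ and $0\le E_k\le E_1\le E_0$. Moreover $u_1>0$ and $E_1>0$ on $(0,1]$.
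\end{lem}

\begin{proof}
Regard $u$ as a function of $r$ and $t=\cos\theta$, and set $\Phi_m=\sin^m\theta\,\p_t^mu$ for $m\ge1$. The operator $T=\p_x-(x/y)\p_y=r^{-1}\p_t$ preserves the class of smooth functions on $\overline B$ which are even in $y$. Hence $\Phi_m=y^mT^mu$ is smooth. It vanishes for $y=0$, and $\p_r\Phi_m=0$ for $r=1$.

We have $\Phi_1=-u_\theta$ and $\Phi_{m+1}=-(\p_\theta-m\cot\theta)\Phi_m$. The Darboux relation
\[
(\p_\theta-m\cot\theta)\Big(-\p_\theta^2+\frac{m(m-1)}{\sin^2\theta}\Big)=\Big(-\p_\theta^2+\frac{m(m+1)}{\sin^2\theta}\Big)(\p_\theta-m\cot\theta)
\]
then gives, by induction,
\begin{equation}\label{Phi}
\Big(-\Delta+\beta-E+\frac{m(m-1)}{y^2}\Big)\Phi_m=E\,P_m(\p_tu,\dots,\p_t^{m-1}u)\sin^m\theta
\end{equation}
in $B^+$. Here $P_m$ is defined by $\p_t^me^u=e^u(\p_t^mu+P_m)$. It is a polynomial with nonnegative coefficients, and $P_1=0$.

Consider the form $q(\phi)=\int_{B^+}\big(|\nabla\phi|^2+(\beta-E)\phi^2\big)$ on the functions of $H^1(B^+)$ vanishing on $\{y=0\}$. By \eqref{sym}, $\Phi_1$ is a positive eigenfunction of $q$ with eigenvalue zero. Hence $q\ge0$. Let $m\ge2$ and suppose that $\Phi_1,\dots,\Phi_{m-1}\ge0$ in $B^+$. Testing \eqref{Phi} with $\Phi_m^-$ gives
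\[
q(\Phi_m^-)+m(m-1)\int_{B^+}y^{-2}(\Phi_m^-)^2\le0,
\]
so $\Phi_m\ge0$. Thus $\p_t^mu\ge0$, and hence $\p_t^mE\ge0$, for all $m\ge1$. Jacobi's formula
\[
g_k=\frac1{\pi\,(2k-1)!!}\int_0^\pi(\p_t^kg)\sin^{2k}\theta\,d\theta
\]
shows that $u_k,E_k\ge0$, and that $u_1,E_1>0$. Finally, $E_1\le E_0$ because $E>0$. The bound $E_k\le E_1$ follows from $E_k=\frac1{k\pi}\int_0^\pi(-E_\theta)\sin k\theta\,d\theta$ and $\sin k\theta\le k\sin\theta$.
\end{proof}

Next we need a maximum principle for Fourier coefficients. Let $g$ be Lipschitz on $\overline B$, even in $\theta$, and zero on $\p B$ and at the origin. Put
\[
g^\flat=\sum_k(g_k)^-e^{ik\theta}\in H_0^1(B).
\]

\begin{lem}\label{mp}
If $\int_B\nabla g\cdot\nabla g^\flat\ge\int_BEgg^\flat$, then $g_k\ge0$ for all $k$.
\end{lem}

\begin{proof}
By Parseval's identity the left side equals $-\int_B|\nabla g^\flat|^2$. The functions $E$, $g^\flat$ and $g+g^\flat$ have nonnegative coefficients, so the right side is at least $-\int_BE(g^\flat)^2$. As $\lambda<4\pi$, Proposition \ref{Ban} gives $g^\flat=0$.
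\end{proof}

\begin{lem}\label{inc}
We have $u_k'\ge0$ for all $k\in\Z$.
\end{lem}

\begin{proof}
The function $p=ru_r$ vanishes on $\p B$ and at the origin. It satisfies $-\Delta p+\beta p=Ep-2\Delta u$. We have $\int_Bpp^\flat\le0$, and
\[
-\int_Bp^\flat\Delta u=\int_B\nabla u\cdot\nabla p^\flat=2\pi\sum_k\int_0^1\Big(p_k\,(p_k^-)'+\frac{k^2}r\,u_k\,p_k^-\Big)dr\ge0 .
\]
Indeed, the first term in the last integral is the derivative of $-\frac12(p_k^-)^2$, and the second is nonnegative by Lemma \ref{pos}. Now apply Lemma \ref{mp}.
\end{proof}

Let $J(r)=J_1(\sqrt{\mu_1}\,r)$ and $\zeta=J'/J$. Then $-\Delta_1J=\mu_1J$, $\zeta>0$ on $(0,1)$, and $\zeta(1)=0$. The product formula for $J_1$ shows that $\zeta'<0$. Hence $Z=r^{-2}-2\zeta'$ is positive.

\begin{lem}\label{ratio}
The function $h_1=u_1'-\zeta u_1$ is nonnegative, and
\begin{equation}\label{h1}
(-\Delta_1+\beta+Z)h_1\ge\zeta e^{u_0}u_1^3>0\quad\mbox{on }(0,1).
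\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal A=\p_r-\zeta$ and $\mathcal A^*=-\p_r-r^{-1}-\zeta$. Then $\mathcal A^*\mathcal A=-\Delta_1-\mu_1$ and $\mathcal A\mathcal A^*=\mathcal A^*\mathcal A+Z$. So $\mathcal A(-\Delta_1)=(-\Delta_1+Z)\mathcal A$.

Put $\tilde u=u-u_0$ and $h=\mathcal A\tilde u$. Note that $h_0=0$ and that $h=0$ on $\p B$. Since $\zeta-1/r$ is smooth and odd in $r$, Taylor's formula shows that $h$ is Lipschitz and vanishes at the origin. Applying $\mathcal A$ to \eqref{modes} we obtain
\[
(-\Delta_k+\beta+Z)h_k=\mathcal AE_k+\frac{2(k^2-1)}{r^3}\,u_k\qquad(k\ne0).
\]
On the other hand,
\[
\mathcal AE=Eh+u_0'E+\zeta E(\tilde u-1),\qquad E(\tilde u-1)=e^{u_0}\Big(-1+\sum_{j\ge2}\frac{j-1}{j!}\,\tilde u^j\Big).
\]
All powers of $\tilde u$ have nonnegative coefficients, and $u_0'\ge0$. Keeping only the term $j=3$, we find
\begin{equation}\label{hk}
(-\Delta_k+\beta+Z)h_k\ge(Eh)_k+\tfrac13\zeta e^{u_0}(\tilde u^3)_k\ge(Eh)_k\qquad(k\ne0).
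\end{equation}
Multiply by $rh_k^-$, integrate and sum over $k$. The boundary terms vanish because $h_k=O(r)$, $h_k'$ is bounded and $h_k(1)=0$. As $\beta+Z>0$, we obtain the hypothesis of Lemma \ref{mp}. Thus $h_k\ge0$ for all $k$. In particular $(Eh)_1\ge0$. Since $(\tilde u^3)_1\ge3u_1^3$, \eqref{h1} follows from \eqref{hk}.
\end{proof}

Set
\[
N=\int_0^1u_1r^2\,dr>0,\qquad \Gamma(r)=\frac{\mu_1}{J(r)}\int_0^rJ(s)s^2\,ds>0 .
\]
If $g$ is regular at the origin and $g'(1)=0$, then $\int_0^1(-\Delta_1g)r^2\,dr=g(1)$. Taking $g=u_1$ gives
\begin{equation}\label{mom}
\int_0^1E_1r^2\,dr=u_1(1)+\beta N .
\end{equation}
Taking $g=J$ gives $J(1)=\mu_1\int_0^1Jr^2\,dr$. Since $(u_1/J)'=h_1/J$, and $h_1\not\equiv0$ by \eqref{h1}, we arrive at the main estimate of this section:
\begin{equation}\label{key}
u_1(1)-\mu_1N=\mu_1\int_0^1\Big(\frac{u_1(1)}{J(1)}-\frac{u_1}J\Big)Jr^2\,dr=\int_0^1\Gamma h_1\,dr>0 .
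\end{equation}

\section{Uniqueness}\label{s5}

\begin{lem}\label{KW}
Every solution of \eqref{eq} satisfies
\begin{equation}\label{kw}
\int_BxE=\int_Bx\Big(\mu v+\frac\beta2v^2\Big).
\end{equation}
\end{lem}

\begin{proof}
The field $X=(1-x^2+y^2,\,-2xy)$ is conformal and tangent to $\p B$, and $\operatorname{div}X=-4x$. Together with $\p_\nu v=0$, conformality and tangency give $\int_B(X\cdot\nabla v)\Delta v=0$. By \eqref{equ}, the integrand equals $X\cdot\nabla(\mu v+\frac\beta2v^2-E)$. An integration by parts gives \eqref{kw}.
\end{proof}

We also recall why
\begin{equation}\label{exist}
\mbox{\eqref{eq} has a nontrivial solution if }\ \pi(\mu_1+\beta)<\lambda<4\pi .
\end{equation}
Functions in $H^1(B)$ with mean zero satisfy $\log\int_Be^v\le\frac1{8\pi}\int_B|\nabla v|^2+C$, see \cite{CY}. So for $\lambda<4\pi$ the functional $\frac12\int_B(|\nabla v|^2+\beta v^2)-\lambda\log\int_Be^v$ attains its minimum on this space. If $\mu>\mu_1+\beta$, its second variation at $0$ is negative in the direction $J(r)\cos\theta$, and the minimizer is nontrivial.

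\begin{proof}[Proof of Theorem \ref{thm2}]
Let $v$ be a nontrivial solution with $\beta=0$ and $\lambda\le16\pi/3$. By Theorem \ref{thm4} we may assume \eqref{sym}. This alone gives $u_1,E_1>0$ on $(0,1]$. The relations \eqref{modes} and \eqref{mom} hold for any $\lambda$, and with \eqref{kw} they give $u_1(1)=\mu N$.

Since $(r^3(u_1/r)')'=-r^2E_1<0$, the function $u_1/r$ is strictly decreasing. Hence $N>u_1(1)/4$, that is, $\lambda<4\pi$. Now \eqref{key} applies and gives $\mu>\mu_1$. The converse is \eqref{exist}.
\end{proof}

For $\beta>0$ we must control the quadratic term in \eqref{kw}. We compare it with the corresponding term for a point mass on $\p B$. Let $\kappa=\sqrt\beta$ and $k\ge0$. For $F\in C[0,1]$, let $G_kF$ be the bounded solution $z$ of $(-\Delta_k+\beta)z=F$ with $z'(1)=0$. The operator $G_k$ preserves positivity and is symmetric in $L^2(r\,dr)$. Green's formula gives
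\[
(G_kF)(1)=\int_0^1F\gamma_k\,r\,dr,\qquad\mbox{where }\ \gamma_k(r)=\frac{I_k(\kappa r)}{\kappa I_k'(\kappa)} .
\]
Let $\psi=G_1r=(r-\gamma_1)/\beta$. The power series of $I_1$ shows that $\psi/r$ is decreasing. Moreover
\begin{equation}\label{psi}
\psi(1)=\frac{I_2(\kappa)}{\beta I_1'(\kappa)} .
\end{equation}

\begin{lem}\label{res}
Let $F\in C[0,1]$ be nonnegative and nondecreasing. Then $G_kF$ is nondecreasing for $k\ge0$, and $G_k(rF)/\psi$ is nondecreasing for $k\ge1$.
\end{lem}

\begin{proof}
In both cases the function $\eta\ge0$ in question solves $(a\eta')'=d\,(b\eta-F)$, where
\[
(a,d,b)=\Big(r,\ r,\ \beta+\frac{k^2}{r^2}\Big),\qquad\mbox{respectively}\qquad (a,d,b)=\Big(r\psi^2,\ r^2\psi,\ 1+\frac{(k^2-1)\psi}{r^3}\Big).
\]
Here $a,d>0$, the function $b$ is positive and nonincreasing, and $a\eta'$ tends to zero at $0$ and at $1$. Suppose that $\eta'<0$ on a maximal interval. There $b\eta-F$ is nonincreasing. But $a\eta'$ is negative in this interval and vanishes at its ends, so $(a\eta')'$ is negative at some point and positive at a later one. This is a contradiction.
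\end{proof}

\begin{lem}\label{tel}
We have $\beta\sum_{k\ge0}\int_0^1\gamma_k\gamma_{k+1}r^2\,dr\le\frac12$.
\end{lem}

\begin{proof}
Write $a=\gamma_k$, $b=\gamma_{k+1}$ and $Q_\pm=(ra'\pm ka)(rb'\mp(k+1)b)$. Bessel's equation gives
\[
(rQ_+)'=\beta(r^3ab)'-4\beta r^2ab,\qquad (Q_-/r)'=\beta(rab)' .
\]
Both $rQ_+$ and $Q_-/r$ vanish at $0$, and $a'(1)=b'(1)=1$. Hence
\[
4\beta\int_0^1abr^2\,dr=Q_-(1)-Q_+(1)=2\big[(k+1)\gamma_{k+1}(1)-k\gamma_k(1)\big].
\]
The sum telescopes, and $k\gamma_k(1)\le1$ because $\kappa I_k'(\kappa)\ge kI_k(\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The case $\beta=0$ is contained in Theorem \ref{thm2}. Let $\beta>0$, and let $v$ be a nontrivial solution with $\lambda\le\Lambda(\beta)$. Then $\lambda<4\pi$ by \eqref{Lam}. So we may assume \eqref{sym} and use Section \ref{s4}.

Put $c=v+\mu/\beta=f/\beta>0$. Then $c_k=G_kE_k$ for all $k\ge0$, and these functions are nonnegative and nondecreasing. Identity \eqref{kw} reads $\int_BxE=\frac\beta2\int_Bxc^2$. In view of \eqref{mom}, this means
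\begin{equation}\label{sum}
u_1(1)+\beta N=\beta\sum_{k\ge0}\int_0^1c_kc_{k+1}r^2\,dr .
\end{equation}
Note that $\int_0^1E_1\psi\,r\,dr=N$ by the symmetry of $G_1$, and that $\int_0^1E_0\,r\,dr=\mu/2$. Using $0\le E_{k+1}\le E_1$ and the second part of Lemma \ref{res}, we get
\[
\int_0^1c_kc_{k+1}r^2\,dr=\int_0^1E_{k+1}\,G_{k+1}(rc_k)\,r\,dr\le\frac N{\psi(1)}\int_0^1c_k\gamma_{k+1}r^2\,dr .
\]
Using $0\le E_k\le E_0$ and the first part of Lemma \ref{res}, we get
\[
\int_0^1c_k\gamma_{k+1}r^2\,dr=\int_0^1E_k\,G_k(r\gamma_{k+1})\,r\,dr\le\frac\mu2\int_0^1\gamma_k\gamma_{k+1}r^2\,dr .
\]
Combining these bounds with \eqref{key}, \eqref{sum} and Lemma \ref{tel} yields
\[
(\mu_1+\beta)N<u_1(1)+\beta N\le\frac{\mu N}{4\psi(1)} .
\]
By \eqref{psi} this says $\lambda>\Lambda(\beta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Solutions of \eqref{KS} with mass below $4\pi$ are global and bounded \cite{NSY}, and bounded solutions converge to a steady state \cite{FLP}. If $\lambda\le\pi\mu_1$, this state is constant by Theorem \ref{thm1} and \eqref{Lam}. If $\pi\mu_1<\lambda<4\pi$, then \eqref{exist} provides a nonconstant steady state in every sufficiently small disc.
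\end{proof}

\section{Small discs}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm3}]
In view of \eqref{exist}, it suffices to rule out a sequence of nontrivial solutions $v$ with $\beta\to0$ and $\mu\le\mu_1+\beta$. We omit the index of the sequence and pass to subsequences freely. Theorem \ref{thm1} gives $\mu\to\mu_1$, and we may assume \eqref{sym}.

\smallskip
\emph{Step 1: $v\to0$ uniformly.} The right side of \eqref{eq} is bounded in $L^1$. So $v$ and $f$ are bounded in $L^2(B)$. By Lemmas \ref{pos} and \ref{inc}, the maximum $M$ of $u$ is attained at $(1,0)$.

Suppose that $M\to\infty$, and put $\delta=e^{-M/2}$. The functions
\[
V(s,\theta)=u\big(e^{\delta(-|s|+i\theta)}\big)-M
\]
are of class $C^2$ on $\R^2$. They satisfy $V\le V(0)=0$ and $-\Delta V=e^V+o(1)$ in $L^2_{\rm loc}$. By Harnack's inequality and elliptic estimates, they converge locally uniformly to an entire solution of $\Delta V+e^V=0$ with $\int_{\R^2}e^V\le2\pi\mu_1<8\pi$. This is impossible, since every entire solution of finite mass has mass $8\pi$ \cite{CL}.

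Hence $E$ is bounded. Then $v$ converges in $C^1(\overline B)$ to a solution of \eqref{eq} with $\beta=0$ and $\lambda=\pi\mu_1$. The limit is zero by Theorem \ref{thm2}.

\smallskip
\emph{Step 2: the contradiction.} Let $\varepsilon=\|v\|_\infty\to0$. Since $\int_Bv=0$, we have
\begin{equation}\label{lin}
-\Delta v-(\mu-\beta)v=O(\varepsilon^2)\quad\mbox{in }L^\infty(B).
\end{equation}
Thus $v/\varepsilon$ converges uniformly to a Neumann eigenfunction for $\mu_1$ with supremum norm one. By \eqref{sym} the limit is $J(r)\cos\theta/J(1)$.

The function $v^e=\frac12(v(x,y)+v(-x,y))$ is even in both variables, so it is orthogonal to the eigenspace of $\mu_1$. Then \eqref{lin} gives $\|v^e\|_{L^2}=O(\varepsilon^2)$. Therefore
\[
\int_Bxv^2=2\int_Bx\,v^e(v-v^e)=O(\varepsilon^3).
\]
From \eqref{mom}, \eqref{key} and \eqref{kw} we deduce
\begin{equation}\label{up}
\int_0^1\Gamma h_1\,dr=(\mu-\beta-\mu_1)N+\frac\beta{4\pi}\int_Bxv^2\le C\beta\varepsilon^3 .
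\end{equation}

Now fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$, and test \eqref{h1} with $r\chi$. The functions $u_0$ are bounded, $u_1/\varepsilon\to J/(2J(1))$, and $h_1\ge0$. So there is $c_*>0$, independent of the sequence index, such that
\[
c_*\varepsilon^3\le\int_0^1h_1\,(-\Delta_1+\beta+Z)\chi\;r\,dr\le C\int_0^1\Gamma h_1\,dr .
\]
For small $\beta$ this contradicts \eqref{up}.
\end{proof}

\end{document}
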